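\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\HH}{\mathsf H}
\newcommand{\KK}{\mathsf K}
\newcommand{\PP}{\mathsf P}
\newcommand{\EE}{\mathsf E}
\newcommand{\MM}{\mathsf M}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\scal}[2]{\langle#1\mid#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
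\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\sffamily Block-Coordinate Fixed Point Iterations\\ Cannot Be Derandomized}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The block-coordinate Krasnosel'ski\u\i--Mann iteration converges almost surely for every nonexpansive operator with a fixed point when the active blocks are drawn independently. We show that this use of randomness is unavoidable. For every deterministic sweeping sequence that activates a fixed number of blocks, short of all, and for every constant relaxation parameter, some nonexpansive operator with a unique fixed point has an unbounded orbit. A single operator defeats all computable sequences. The same holds for relaxations of order $n^{-\alpha}$ with $\alpha<1/3$, and this exponent is sharp. Among stationary ergodic rules that activate one block at a time, only independent sampling converges on all problems: every other rule, including cyclic, reshuffled, and Markovian sweeping, diverges exponentially on a linear problem in finite dimension. Consequences are drawn for forward-backward, Douglas-Rachford, and primal-dual splitting.
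\end{abstract}

\section{Introduction}

Block-coordinate algorithms lower the cost of an iteration by updating only part of the variable. Given a nonexpansive operator $T\colon x\mapsto(T_ix)_{1\leq i\leq m}$ on a sum of $m$ Hilbert spaces, the basic scheme for finding a fixed point of $T$ is
\begin{equation}
\label{e:km}
(\forall n\in\NN)(\forall i\in\{1,\ldots,m\})\quad
x_{i,n+1}=x_{i,n}+\varepsilon_{i,n}\lambda_n(T_ix_n-x_{i,n}),
\end{equation}
where $\varepsilon_n\in\{0,1\}^m$ marks the active blocks and $\lambda_n$ is a relaxation parameter. Extending a result of \cite{Iutz13}, Combettes and Pesquet \cite{Comb15} proved that \eqref{e:km} converges weakly almost surely when the vectors $\varepsilon_n$ are independent and identically distributed. Their theorem underlies many randomized and asynchronous splitting methods; see, e.g., \cite{Mada24,Comb21,Peng16}. Randomness is introduced there because a partial update of a nonexpansive operator need not be nonexpansive. The question is whether it is needed for convergence, or only for the proof.

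This question has practical weight. Cyclic and reshuffled orders are cheaper to implement than independent sampling, and they were also faster in the experiments of Chow, Wu, and Yin \cite{Chow17}. These authors proved convergence for such orders with relaxations $k^{-1/2}$ in the $k$th cycle, and with small constant relaxations under a strong monotonicity condition. They conjectured that fixed step sizes suffice for operators derived from primal-dual optimization methods. Deterministic block activation is also available in algorithms with a different structure, based on projections onto half-spaces \cite{Ecks18} or on extrapolation \cite{Song23}. On the negative side, the cyclic three-block alternating direction method of multipliers can diverge \cite{Chen16,Xu26}, and cyclic coordinate descent can be much slower than its randomized version \cite{Sun21}. These results concern one particular order. They leave room for a better one, for instance a pseudo-random sequence.

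We show that no such order exists for \eqref{e:km}. Section~\ref{sec:2} contains two tools for building examples. In Section~\ref{sec:3}, we prove that every deterministic sequence activating $q<m$ blocks per iteration produces an unbounded orbit for some nonexpansive operator, whenever the relaxations are constant or decay like $n^{-\alpha}$ with $\alpha<1/3$ (Theorem~\ref{t:det}). Since cyclic sweeping converges for $1/3<\alpha\leq1$, this identifies the exact exponent that one pays for giving up randomness. In Section~\ref{sec:4}, we prove a converse to the theorem of \cite{Comb15}: with a constant relaxation, a stationary ergodic single-block rule converges on all problems if and only if it is independent (Theorem~\ref{t:stat}). Section~\ref{sec:5} transfers these results to operator splitting and disproves the fixed step size conjecture of \cite{Chow17} for the Chambolle--Pock operator.

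\section{Reduced iterations}
\label{sec:2}

Our examples are built in an auxiliary space, in which the coordinate projectors are replaced by positive semidefinite operators.

\begin{notation}
Throughout, $m\geq2$ and $\nu=1/(2m)$. The spaces $\HH_1,\ldots,\HH_m$ are separable real Hilbert spaces with direct sum $\HH$. For $q\in\{1,\ldots,m-1\}$, $\mathsf D_q$ is the set of vectors in $\{0,1\}^m$ with exactly $q$ entries equal to $1$. The imaginary unit is $\imath$, and $\one=(1,\ldots,1)$. We regard $\CC^d$ as a Euclidean space under the real part of its Hermitian product. An operator $B$ on a Euclidean space $\KK$ is \emph{admissible} if $B0=0$ and $\Id-B$ is nonexpansive. The latter property means that
\begin{equation}
\label{e:coco}
(\forall y\in\KK)(\forall y'\in\KK)\quad\|By-By'\|^2\leq2\scal{y-y'}{By-By'},
\end{equation}
and it passes to $\theta B$ for $\theta\in[0,1]$. A family $(Q_i)_{1\leq i\leq m}$ of symmetric positive semidefinite operators on $\KK$ is \emph{admissible} if $\frac14\Id\preccurlyeq\sum_iQ_i\preccurlyeq\Id$.
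\end{notation}

\begin{theorem}[{\cite[Corollary~3.4]{Comb15}}]
\label{t:cp}
Let $T\colon\HH\to\HH$ be nonexpansive with $\Fix T\neq\varnothing$, let $x_0\in\HH$, and suppose that $0<\inf\lambda_n\leq\sup\lambda_n<1$. Let $(\varepsilon_n)_{n\in\NN}$ be independent and identically distributed in $\{0,1\}^m\smallsetminus\{0\}$, with $\PP[\varepsilon_{i,0}=1]>0$ for every $i$. Then the sequence \eqref{e:km} converges weakly almost surely to a $(\Fix T)$-valued random variable.
\end{theorem}

The first tool is a form of Naimark's dilation.

\begin{lemma}
\label{l:lift}
Let $B$ and $(Q_i)_{1\leq i\leq m}$ be admissible on $\KK$, let $y_0\in\KK$, and set $\HH_1=\cdots=\HH_m=\KK$. There exist a nonexpansive $T\colon\HH\to\HH$ with $T0=0$, which is linear if $B$ is, and $x_0\in\HH$ with $\|x_0\|\leq2\|y_0\|$, such that the following holds. For all $(\varepsilon_n)_{n\in\NN}$ and $(\lambda_n)_{n\in\NN}$, the sequences given by \eqref{e:km} and by
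\begin{equation}
\label{e:red}
y_{n+1}=y_n-\lambda_n\bigg(\sum_{i=1}^m\varepsilon_{i,n}Q_i\bigg)By_n
\end{equation}
satisfy $\|y_n\|\leq\|x_n\|$ for every $n$.
\end{lemma}
\begin{proof}
Set $V\colon y\mapsto(Q_i^{1/2}y)_{1\leq i\leq m}$. Then $V^*V=\sum_iQ_i$, so $\|V\|\leq1$ and $VBV^*$ inherits \eqref{e:coco} from $B$. Hence $T=\Id-VBV^*$ is nonexpansive. The point $x_0=V(V^*V)^{-1}y_0$ satisfies $V^*x_0=y_0$ and $\|x_0\|\leq2\|y_0\|$. Applying $V^*$ to \eqref{e:km} gives $V^*x_n=y_n$ by induction.
\end{proof}

The second tool describes a slow variable $z_n$ coupled to a vector $w_n$ of fast variables.

\begin{lemma}
\label{l:slow}
Let $c\in\left]0,1\right]$, let $\zeta\in\CC$ satisfy $|\zeta|\leq c^2/12$, and let $A\in\CC^{d\times d}$ satisfy $\|A\|\leq1$. For every $n$, let $\eta_n\in\left]0,1\right]$, $b_n\in\CC^d$, and $G_n\in\CC^{d\times d}$ satisfy $\|b_n\|\leq1$ and $\|G_n\|\leq1-c\eta_n$. Set $z_0=1$, $w_0=Y_0=0$, and
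\[
z_{n+1}=z_n-\eta_n(\zeta z_n+b_n^*Aw_n),\quad
w_{n+1}=G_nw_n-\eta_n\zeta z_nb_n,\quad
Y_{n+1}=G_nY_n+\eta_nb_n.
\]
Then, for every $n$, we have $z_n\neq0$, $\|w_n/z_n\|\leq2|\zeta|/c$,
\begin{equation}
\label{e:slow}
\Big\|\frac{w_n}{z_n}+\zeta Y_n\Big\|\leq\frac{12|\zeta|^2}{c^3},
\quad\text{and}\quad
\bigg|\ln\Big|\frac{z_{n+1}}{z_n}\Big|+\eta_n\re\big(\zeta(1-b_n^*AY_n)\big)\bigg|
\leq\frac{21\eta_n|\zeta|^2}{c^3}.
\end{equation}
\end{lemma}
\begin{proof}
By induction, $\|Y_n\|\leq1/c$. Suppose that $z_n\neq0$, set $v_n=w_n/z_n$ and $\delta_n=v_n+\zeta Y_n$, and suppose that $\|\delta_n\|\leq12|\zeta|^2/c^3$, as is the case for $n=0$. Then $\|v_n\|\leq2|\zeta|/c$, so $\rho=z_{n+1}/z_n$ satisfies $|\rho-1|\leq3\eta_n|\zeta|/c\leq1/4$. Moreover, $\|G_nv_n-\eta_n\zeta b_n\|\leq2|\zeta|/c$ and
\[
\delta_{n+1}=G_n\delta_n+(\rho^{-1}-1)(G_nv_n-\eta_n\zeta b_n).
\]
Hence $\|\delta_{n+1}\|\leq(1-c\eta_n)\|\delta_n\|+12\eta_n|\zeta|^2/c^2\leq12|\zeta|^2/c^3$. The last estimate in \eqref{e:slow} follows from $\rho-1=-\eta_n\zeta(1-b_n^*AY_n)-\eta_nb_n^*A\delta_n$ and $\big|\ln|\rho|-\re(\rho-1)\big|\leq|\rho-1|^2$.
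\end{proof}

\section{Fixed point algorithms with deterministic sweeping}
\label{sec:3}

The plan is as follows. A nonexpansive operator can store moving averages of the activation sequence and accumulate the correlation between a function of these averages and the next activation. If orbits are uniformly bounded, all such correlations are small. The vector of moving averages then behaves like a diffusion. This is impossible for a deterministic sequence, because a path of length $2N$ fills a negligible volume in high dimension.

\begin{notation}
\label{n:det}
Fix $q\in\{1,\ldots,m-1\}$, a sequence $(\varepsilon_n)_{n\in\NN}$ in $\mathsf D_q$, and a sequence $(\lambda_n)_{n\in\NN}$ in $\left]0,1\right]$ such that, for some $\alpha\in\left[0,1/3\right[$,
\begin{equation}
\label{e:lam}
(\lambda_n)_{n\in\NN}\;\text{is nonincreasing and}\;
\big((n+1)^\alpha\lambda_n\big)_{n\in\NN}\;\text{is nondecreasing}.
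\end{equation}
Let $\Gamma_d\in[1,+\infty]$ be the supremum of $\|y_n\|/\|y_0\|$ in \eqref{e:red} over all $n$, all $y_0\neq0$, and all admissible $B$ and $(Q_i)_{1\leq i\leq m}$ on spaces of dimension at most $d$. The integer $N$ is a large parameter, and
\[
\Lambda=\sum_{n<2N}\lambda_n,\qquad\MM[\xi_n]=\frac1\Lambda\sum_{n<2N}\lambda_n\xi_n.
\]
The letter $C$ and the symbol $O(\cdot)$ denote bounds that depend only on $m$, $\alpha$, $\lambda_0$, the dimension $d$ in use, and $\Gamma_d$. It follows from \eqref{e:lam} that $\lambda_n-\lambda_{n+1}\leq\lambda_n/(n+1)$ and
\begin{equation}
\label{e:lam2}
N^{-\alpha}\leq C\lambda_N,\quad N\lambda_N\leq\Lambda\leq CN\lambda_N,\quad
\MM[\lambda_n]\leq C\lambda_N,\quad\lambda_{2N}\geq\lambda_N/2.
\end{equation}
For a block $j$ and $s\in\left]0,1\right]$, set $\sigma_{j,n}=2\varepsilon_{j,n}-1$ and define moving averages in $[-1,1]$ by
\[
h_{j,0}(s)=0,\qquad h_{j,n+1}(s)=h_{j,n}(s)+s\lambda_n\big(\sigma_{j,n}-h_{j,n}(s)\big).
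\]
The index $j$ is dropped once it has been fixed.
\end{notation}

We first show that bounded orbits force some block to be neither almost always active nor almost always idle.

\begin{lemma}
\label{l:freq}
Suppose that $\Gamma=\Gamma_2<+\infty$. There exists $\kappa\in\left]0,1\right[$, depending only on $m$ and $\Gamma$, with the following property. For $N$ large and $s\in\left]\Lambda^{-1/2}/2,\Lambda^{-1/2}\right]$, some block $j$ satisfies $\MM[|h_{j,n}(s)|]\leq1-\kappa$.
\end{lemma}
\begin{proof}
Fix $j$ and set $\mu=1/(2\sqrt\Lambda)$. On $\RR^2$, take $Q_j=\diag(1,0)$, $Q_i=\diag(0,1)/(m-1)$ for $i\neq j$, and $B(u,v)=(\mu^2u+\mu v,\mu^2v-\mu u)$. These data are admissible. Step $n$ of \eqref{e:red} is
\[
(u,v)\mapsto\big((1-p_n\mu^2)u-p_n\mu v,\;(1-p_n'\mu^2)v+p_n'\mu u\big),
\]
where $p_n=\lambda_n\varepsilon_{j,n}$ and $p_n'=\lambda_n(q-\varepsilon_{j,n})/(m-1)$ lie in $[0,\lambda_n]$. Its determinant is at least $1-2\lambda_n\mu^2$. Thus, for $n\leq2N$, the product of the first $n$ steps has determinant at least $1/2$ and norm at most $\Gamma$, so its inverse has norm at most $2\Gamma$. The product of the steps in any interval $I\subset\{0,\ldots,2N-1\}$ therefore has norm at most $2\Gamma^2$.

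Suppose that $\mu\sum_Ip_n\leq1/(8\Gamma^2)$, and run the steps in $I$ from $(1,0)$. Throughout, $|v|\leq2\Gamma^2$, and hence $u\geq3/4-1/4=1/2$. The final value of $v$ is then at least $\mu\sum_Ip_n'/4$, which gives $\mu\sum_Ip_n'\leq8\Gamma^2$. Since $\lambda_n\leq p_n+(m-1)p_n'$, we get $\mu\sum_I\lambda_n<8m\Gamma^2$. With $C_1=16m\Gamma^2$, we have shown that
\begin{equation}
\label{e:freq}
\sum_{n\in I}\lambda_n\geq C_1\sqrt\Lambda\quad\Rightarrow\quad
\sum_{n\in I}\lambda_n\varepsilon_{j,n}>\frac{\sqrt\Lambda}{4\Gamma^2}.
\end{equation}
Now let $n<2N$ and write
\[
1+h_{j,n}(s)=\prod_{l<n}(1-s\lambda_l)+2\sum_{k<n}s\lambda_k\varepsilon_{j,k}\prod_{k<l<n}(1-s\lambda_l).
\]
If $\sum_{l<n}\lambda_l<C_1\sqrt\Lambda$, the first term is at least $e^{-2C_1}$. Otherwise, apply \eqref{e:freq} to the shortest interval ending at $n-1$ that satisfies its premise. In both cases, $1+h_{j,n}(s)\geq\kappa_0=e^{-2C_1-2}/(4\Gamma^2)$, and this holds for every $j$.

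On the other hand, $\sum_j\sigma_{j,k}=2q-m\leq m-2$ for every $k$. Hence, for each $n$, some $j$ satisfies $h_{j,n}(s)\leq1-2/m$. It follows that $\sum_j|h_{j,n}(s)|\leq m-\min\{\kappa_0,2/m\}$, and we conclude by averaging over $n$.
\end{proof}

The next lemma contains the nonlinear construction.

\begin{lemma}
\label{l:test}
Let $l\geq1$ and suppose that $\Gamma_{2l+5}<+\infty$. Fix a block $j$, $\theta\in\left]0,\nu\right]$, $a\in\left]0,1\right]$, and $a_1,\ldots,a_l\in[a,1]$. Set $\eta_n=\theta\lambda_n$, $\tau=\theta\Lambda$, and $\boldsymbol h_n=(h_n(a_k\theta))_{1\leq k\leq l}$. Let $L>0$ and let $(F_n)_{n<2N}$ be real numbers such that
\begin{equation}
\label{e:reg}
(\forall n,n'<2N)\quad|F_n|\leq L\quad\text{and}\quad
|F_n-F_{n'}|\leq L\big(\|\boldsymbol h_n-\boldsymbol h_{n'}\|+|n-n'|/N\big).
\end{equation}
Set $U_0=0$ and $U_{n+1}=U_n+a\eta_n(F_n-U_n)$. Then
\begin{equation}
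\label{e:test}
\big|\MM[\sigma_n(F_n-U_n)]\big|\leq CLa^{-3}\tau^{-1/2}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $L=1$. Since the left-hand side is at most $2$, we may also assume that $\tau>300/a$.

Let $D$ be symmetric with $\|D\|\leq\nu$. The family $Q_j=\nu(\Id+(2q-1)D)$, $Q_i=\nu(\Id-D)$ for $i\neq j$, is admissible, and $\sum_i\varepsilon_{i,n}Q_i=\nu q(\Id+\sigma_nD)$. Applying \eqref{e:red} to $\theta B/(\nu q)$ shows that, for every admissible $B$ in dimension $2l+5$,
\begin{equation}
\label{e:model}
y_{n+1}=y_n-\eta_n(\Id+\sigma_nD)By_n
\end{equation}
satisfies $\|y_n\|\leq\Gamma_{2l+5}\|y_0\|$. Set $\mu=(a^3/\tau)^{1/2}$, $\zeta=\mu^2+\imath\mu$, $A=\diag(a_1,\ldots,a_l)$, and $b=\nu\one/\sqrt l$. Note that $|\zeta|\leq a^2/12$. On $\KK=\CC\times\CC^l\times\RR^3$, take $y_0=(1,0,1,0,0)$ and
\begin{align*}
D(z,w,t,u,v)&=(b^*w,\;zb,\;0,\;\nu v,\;\nu u),\\
B(z,w,t,u,v)&=\big(\zeta z,\;Aw,\;t/(2\tau),\;au-f(z,w,t),\;0\big),
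\end{align*}
where the real function $f$ will be chosen below. The components $\xi_n=(z_n,w_n,t_n)$ of $y_n$ do not depend on $f$.

Lemma~\ref{l:slow} applies with $c=a$, $b_n=\sigma_nb$, and $G_n=\Id-\eta_nA$, and here $AY_n=\nu\boldsymbol h_n/\sqrt l$. Thus $b_n^*AY_n$ is a real number in $[-1,1]$, and \eqref{e:slow} gives $\big|\ln|z_n|\big|\leq44\tau\mu^2/a^3=44$ for $n\leq2N$. It also gives
\begin{equation}
\label{e:hat}
\|\widehat{\boldsymbol h}_n-\boldsymbol h_n\|\leq C\mu a^{-3},
\quad\text{where}\quad
\widehat{\boldsymbol h}_n=-\frac{\sqrt l}{\nu}\re\frac{Aw_n}{\zeta z_n}.
\end{equation}
Equip $\CC\times\CC^l\times\RR$ with the norm $|(z,w,t)|_*^2=\mu^2|z|^2+a\|w\|^2+t^2/\tau$, and let $n,n'<2N$. Since $\|w_n/z_n\|\leq C\mu/a$,
\[
\|\widehat{\boldsymbol h}_n-\widehat{\boldsymbol h}_{n'}\|
\leq C\Big(\frac{\|w_n-w_{n'}\|}{\mu}+\frac{|z_n-z_{n'}|}{a}\Big)
\leq\frac{C}{\mu a}|\xi_n-\xi_{n'}|_*.
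\]
Moreover, $t_n\geq1/2$ and $t_n-t_{n+1}\geq\lambda_n/(4\Lambda)$. Hence, by \eqref{e:lam2},
\[
|n-n'|/N\leq C|t_n-t_{n'}|\leq C\mu^{-1}|\xi_n-\xi_{n'}|_*.
\]

By McShane's theorem \cite{McSh34}, a real Lipschitz function on a subset of a metric space extends to the whole space with the same constant. After truncation, we thus obtain $\Psi\colon\RR^l\times\RR\to[-1,1]$ which is $1$-Lipschitz for the metric in \eqref{e:reg} and satisfies $\Psi(\boldsymbol h_n,n/N)=F_n$. Set $\widehat F_n=\Psi(\widehat{\boldsymbol h}_n,n/N)$. The above estimates and the lower bound on $|z_n|$ yield
\[
|\widehat F_n-\widehat F_{n'}|\leq\frac{C}{\mu a}|\xi_n-\xi_{n'}|_*
\quad\text{and}\quad
|\widehat F_n|\leq\frac{C}{\mu a}|\xi_n|_*.
\]
Therefore, with $\gamma=\mu a^{3/2}/C$ for a suitable $C$, there exists $f$ which is $\sqrt{a/2}$-Lipschitz for $|\cdot|_*$ and satisfies $f(0)=0$ and $f(\xi_n)=\gamma\widehat F_n$ for $n<2N$.

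Let us check that $B$ is admissible. Denote by $\Delta$ the difference of a quantity at two points of $\KK$. The first three components contribute to $2\scal{\Delta y}{\Delta B}-\|\Delta B\|^2$ the amount
\[
(\mu^2-\mu^4)|\Delta z|^2+\sum_{k=1}^l(2a_k-a_k^2)|\Delta w_k|^2+\Big(\frac1\tau-\frac1{4\tau^2}\Big)|\Delta t|^2
\geq\frac12|\Delta\xi|_*^2.
\]
With $p=a\Delta u-\Delta f$, the fourth contributes
\[
\frac{2p(p+\Delta f)}{a}-p^2\geq\frac{p^2+2p\Delta f}{a}\geq-\frac{|\Delta f|^2}{a}\geq-\frac12|\Delta\xi|_*^2.
\]
The fifth contributes $0$, so \eqref{e:coco} holds.

Finally, define $\widehat U_n$ from $\widehat F_n$ as $U_n$ was defined from $F_n$. The last two components of \eqref{e:model} give $u_n=\gamma\widehat U_n/a$ and
\[
v_{2N}=\nu\gamma\tau\,\MM[\sigma_n(\widehat F_n-\widehat U_n)].
\]
Since $|v_{2N}|\leq\sqrt2\,\Gamma_{2l+5}$ and $\gamma\tau=a^3\sqrt\tau/C$, \eqref{e:test} holds for $\widehat F_n$ and $\widehat U_n$. By \eqref{e:hat}, these differ from $F_n$ and $U_n$ by at most $C\mu a^{-3}\leq Ca^{-3}\tau^{-1/2}$.
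\end{proof}

We can now prove the main result. The last part of the argument uses the generator approach to Stein's method \cite{Barb90}, applied to the empirical distribution of a deterministic path.

\begin{theorem}
\label{t:det}
Let $q\in\{1,\ldots,m-1\}$, let $\alpha\in\left[0,1/3\right[$, and let $(\lambda_n)_{n\in\NN}$ be a sequence in $\left]0,1\right]$ satisfying \eqref{e:lam}. Then the following hold:
\begin{enumerate}
\item
There exists $d_0$, depending only on $\alpha$, such that, for every sequence $(\varepsilon_n)_{n\in\NN}$ in $\mathsf D_q$ and every $R>0$, there exist blocks of dimension at most $d_0$, a nonexpansive $T$ with $T0=0$, and $x_0$ for which \eqref{e:km} satisfies $\sup_n\|x_n\|>R\|x_0\|$.
\item
Let $\mathcal E$ be a nonempty countable set of sequences in $\mathsf D_q$ and let $\HH_1=\cdots=\HH_m=\ell^2$. There exist a nonexpansive $T\colon\HH\to\HH$ with $\Fix T=\{0\}$ and $x_0\in\HH$ such that \eqref{e:km} is unbounded for every $(\varepsilon_n)_{n\in\NN}\in\mathcal E$.
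\end{enumerate}
\end{theorem}
\begin{proof}
(i): Set $\beta=(\alpha+1/3)/2$, $\rho=\min\{\beta,1-3\beta\}/50$, $d=\lceil2/\rho\rceil$, and $d_0=2d+7$. By Lemma~\ref{l:lift}, it suffices to show that $\Gamma_{d_0}=+\infty$. Suppose otherwise, and set
\[
r=N^{-\rho},\quad a=r^6,\quad\eta=N^{-\beta},\quad\theta=\eta/\lambda_N,\quad\eta_n=\theta\lambda_n,\quad\tau=\theta\Lambda.
\]
By \eqref{e:lam2}, $\theta\to0$ as $N\to+\infty$, and $\eta\sqrt\tau\geq N^{(1-3\beta)/2}\geq a^{-4}$. Hence
\begin{equation}
\label{e:par}
a^{-3}\tau^{-1/2}\leq a\eta,\qquad\frac1{a\tau}\leq a\eta,\qquad\MM[\eta_n]\leq C\eta.
\end{equation}
Furthermore, $(a\theta)^2\Lambda\geq a^2\eta\tau\geq1$. We can therefore choose $k_*\in\NN$ such that $s_*=2^{-k_*}a\theta$ lies in $\left]\Lambda^{-1/2}/2,\Lambda^{-1/2}\right]$. Let $\kappa$ and $j$ be given by Lemma~\ref{l:freq} for $s_*$, and set
\[
h_n=h_n(a\theta)\quad\text{and}\quad e_n=\sigma_n-h_n.
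\]

\emph{Step 1: The local variance $1-h_n^2$ does not degenerate.}
Let $s=2^{-k}a\theta$ with $0\leq k<k_*$. Apply Lemma~\ref{l:test} with $(s,1/2)$ in place of $(\theta,a)$, $l=1$, $a_1=1$, and $F_n=h_n(s)$. By induction, $U_n=2h_n(s/2)-h_n(s)$, so
\[
\big|\MM\big[\sigma_n(h_n(s)-h_n(s/2))\big]\big|\leq C(s\Lambda)^{-1/2}.
\]
Summing over $k$ gives $\MM[\sigma_nh_n]\leq1-\kappa+C\Lambda^{-1/4}$. Next, summing $h_{n+1}^2-h_n^2=2a\eta_nh_ne_n+a^2\eta_n^2e_n^2$ and using \eqref{e:par} gives
\begin{equation}
\label{e:energy}
\MM[h_n^2]=\MM[\sigma_nh_n]+O(a\eta).
\end{equation}
Thus $\MM[1-h_n^2]\geq\kappa/2$ for $N$ large. Fix $\delta\in\left]0,1/2\right[$, independent of $N$, such that $\sum_{n<2\delta N}\lambda_n\leq\kappa\Lambda/8$ for $N$ large; this is possible by \eqref{e:lam}. Let $\chi(t)=\min\{1,\max\{0,t-1\}\}$ and
\[
\omega_n=\chi\Big(\frac{n}{\delta N}\Big)\,\chi\Big(\frac{8(1-h_n^2)}{\kappa}\Big).
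\]
The set of indices where $1-h_n^2\geq\kappa/4$ has $\MM$-measure at least $\kappa/4$. Therefore
\begin{equation}
\label{e:omega}
\MM[\omega_n]\geq\kappa/8.
\end{equation}

\emph{Step 2: The innovations $e_n$ are nearly uncorrelated with the moving averages.}
Fix distinct numbers $a_1,\ldots,a_d$ in $[1/2,1]$, independent of $N$. Call $(F_n)_{n<2N}$ \emph{$L$-regular} if \eqref{e:reg} holds with $\boldsymbol h_n=(h_n,h_n(a_1\theta),\ldots,h_n(a_d\theta))$. Define backward averages by $\widetilde h_{2N-1}=0$ and $\widetilde h_{n-1}=\widetilde h_n+a\eta_n(\sigma_n-\widetilde h_n)$. For an arbitrary sequence $(F_n)_{n<2N}$, with $U_n$ as in Lemma~\ref{l:test},
\begin{equation}
\label{e:adj}
\MM[\sigma_nU_n]=\frac a\tau\sum_{k<n<2N}\eta_k\eta_nF_k\sigma_n\prod_{k<i<n}(1-a\eta_i)=\MM[\widetilde h_nF_n].
\end{equation}
Hence Lemma~\ref{l:test} and \eqref{e:par} give, for every $L$-regular sequence,
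\begin{equation}
\label{e:back}
\big|\MM[(\sigma_n-\widetilde h_n)F_n]\big|\leq Ca\eta L.
\end{equation}
Identity \eqref{e:energy} also holds for $\widetilde h_n$, with the same proof, and \eqref{e:adj} with $F_n=\sigma_n$ reads $\MM[\sigma_nh_n]=\MM[\sigma_n\widetilde h_n]$. Using \eqref{e:back} with $F_n=h_n$, we obtain
\[
\MM[(h_n-\widetilde h_n)^2]=2\MM[(\sigma_n-\widetilde h_n)h_n]+O(a\eta)=O(a\eta).
\]
Together with \eqref{e:back} and the Cauchy-Schwarz inequality, this shows that every $L$-regular sequence satisfies
\begin{equation}
\label{e:innov}
\big|\MM[e_nF_n]\big|\leq C\Big(a\eta L+\sqrt{a\eta}\,\max_{n<2N}|F_n|\Big).
\end{equation}

\emph{Step 3: A path in $\RR^d$ and a test function.}
Set $A=\diag(a_1,\ldots,a_d)$,
\[
W_n=\Big(\frac{h_n(a_k\theta)-h_n}{a_k-a}\Big)_{1\leq k\leq d},\quad\text{and}\quad Z_n=\frac{W_n}{\sqrt\eta}.
\]
Then $\|W_n\|\leq C$ and $W_{n+1}=W_n+\eta_n(e_n\one-AW_n)$. Summing the increments of $\|W_n\|^2$ and using \eqref{e:innov} with $F_n=\scal{\one}{W_n}$ gives
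\begin{equation}
\label{e:W}
\tfrac12\MM[\|W_n\|^2]\leq\MM[\scal{W_n}{AW_n}]=\MM[e_n\scal{\one}{W_n}]+O(\eta)\leq C\sqrt\eta.
\end{equation}
Let $\varphi\colon\RR^d\to[0,1]$ be the convolution of the indicator function of the union of the balls of radius $r$ centered at $Z_0,\ldots,Z_{2N-1}$ with a standard mollifier of radius $r$. Then $\varphi(Z_n)=1$ for $n<2N$, the derivatives of $\varphi$ of order $k\leq3$ are $O(r^{-k})$, and the support of $\varphi$ has volume at most $CNr^d\leq C/N$.

Write $\partial=\scal{\one}{\nabla}$. For $v>0$, the Ornstein--Uhlenbeck generator $\mathcal L_v=-\scal{Az}{\nabla}+(v/2)\partial^2$ has the semigroup
\[
P_t^v\varphi(z)=\EE\,\varphi(e^{-tA}z+\sqrt v\,X_t),
\]
where $X_t$ is centered Gaussian with covariance $\big(\int_0^te^{-(a_k+a_i)u}du\big)_{k,i}$. The functions $u\mapsto e^{-a_ku}$ are linearly independent, so $X_1$ has a bounded density. Hence $P_1^v\varphi\leq C/N$ everywhere when $v\geq\kappa/16$. Set $g(z,v)=-\int_0^1P_t^v\varphi(z)\,dt$. Then $\mathcal L_vg(\cdot,v)=\varphi-P_1^v\varphi$, and therefore
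\begin{equation}
\label{e:stein}
(\forall n<2N)(\forall v\geq\kappa/16)\quad\big(\mathcal L_vg(\cdot,v)\big)(Z_n)\geq1-C/N.
\end{equation}
Differentiating under the expectation shows that, for $v\geq\kappa/16$, the partial derivatives of $g$ in $(z,v)$ of order $k\leq3$ are $O(r^{-k})$.

\emph{Step 4: The contradiction.}
For $n\leq2N$, set
\[
\pi_n=\frac{\eta_{\max\{n,\lceil\delta N\rceil\}}}{\eta},\qquad
v_n=\max\Big\{\frac\kappa{16},\pi_n(1-h_n^2)\Big\},\qquad
g_n=\omega_ng(\cdot,v_n).
\]
The numbers $\pi_n$, $v_n$, and $\omega_n$ are bounded, and they depend on $(h_n,n/N)$ in a Lipschitz manner, with constants independent of $N$. Since $1/N\leq C\eta_n/\tau\leq Ca\eta_n$, it follows that $\sup|g_{n+1}-g_n|\leq C\eta_na/r$. Moreover, if $\omega_n\neq0$, then $\pi_n=\eta_n/\eta\geq1/2$ and $v_n=\pi_n(1-h_n^2)$.

We expand $g_n$ to second order along $Z_{n+1}-Z_n=\eta_n\eta^{-1/2}(e_n\one-AW_n)$ and use $e_n^2=1-h_n^2-2h_ne_n$. This gives
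\begin{equation}
\label{e:ito}
\frac{g_{n+1}(Z_{n+1})-g_n(Z_n)}{\eta_n}
=\frac{e_nF_n}{\sqrt\eta}+\mathcal L_{v_n}g_n(Z_n)
+O\Big(\frac{\|W_n\|}{r^2}+\frac{\sqrt\eta}{r^3}+\frac ar\Big),
\end{equation}
where $F_n=\partial g_n(Z_n)-\sqrt\eta\,\pi_nh_n\partial^2g_n(Z_n)$. If $\omega_n=0$, then $g_n=0$ and \eqref{e:ito} holds as well. We have $|F_n|\leq Cr^{-2}$, and $(F_n)_{n<2N}$ is $C\eta^{-1/2}r^{-3}$-regular. Hence \eqref{e:innov} yields
\[
\eta^{-1/2}\big|\MM[e_nF_n]\big|\leq C\big(ar^{-3}+\sqrt a\,r^{-2}\big)\leq Cr.
\]
Now apply $\MM$ to \eqref{e:ito}. The left-hand side telescopes to $O(1/\tau)$, because $|g_n|\leq1$. By \eqref{e:omega}, \eqref{e:W}, and \eqref{e:stein},
\[
\frac\kappa8\Big(1-\frac CN\Big)\leq\MM[\mathcal L_{v_n}g_n(Z_n)]
\leq C\Big(\frac1\tau+r+\frac{\eta^{1/4}}{r^2}+\frac{\sqrt\eta}{r^3}\Big).
\]
Since $\rho\leq\beta/50$, the right-hand side tends to $0$ as $N\to+\infty$. This is a contradiction.

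(ii): List the elements of $\mathcal E$ so that each appears infinitely often. For the $k$th element, (i) provides $T^k$, $x_0^k\neq0$, and $n_k$ such that $\|x^k_{n_k}\|>4^k\|x_0^k\|$. By continuity, this strict inequality persists if $T^k$ is multiplied by a number in $\left]0,1\right[$ close to $1$. We may thus assume that $T^k$ is a strict contraction. Replacing $T^k$ by $cT^k(\cdot/c)$ for a suitable $c>0$, we may also assume that $\|x_0^k\|=2^{-k}$. Let $T=\bigoplus_kT^k$, where $\HH_i$ is the Hilbert sum of the $i$th blocks, and let $x_0=(x_0^k)_k$. Then $T$ is nonexpansive, $\Fix T=\{0\}$, and \eqref{e:km} acts separately on the summands. For the $k$th element of the list, $\|x_{n_k}\|>2^k$.
\end{proof}

Since there are only countably many computable sequences, Theorems~\ref{t:cp} and~\ref{t:det} have the following consequence.

\begin{corollary}
Let $q\in\{1,\ldots,m-1\}$ and $\lambda_n\equiv\lambda\in\left]0,1\right[$. There exist a nonexpansive operator on $(\ell^2)^m$ and a starting point for which \eqref{e:km} converges weakly almost surely to the unique fixed point under independent uniform sampling from $\mathsf D_q$, and is unbounded for every computable sequence in $\mathsf D_q$.
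\end{corollary}

The exponent $1/3$ cannot be increased. The following result is a mild extension of \cite[Theorem~3.4]{Chow17}, and its proof follows theirs.

\begin{proposition}
\label{p:cyc}
Let $T\colon\HH\to\HH$ be nonexpansive with $\Fix T\neq\varnothing$. Let $(\lambda_n)_{n\in\NN}$ be nonincreasing in $\left]0,1\right]$, with $\sum\lambda_n=+\infty$ and $\sum\lambda_n^3<+\infty$. Suppose that, for every $k\in\NN$, each block is activated exactly once during iterations $km,\ldots,km+m-1$. Then \eqref{e:km} converges weakly to a fixed point of $T$.
\end{proposition}
\begin{proof}
Set $S=\Id-T$, $y_k=x_{km}$, and $\ell_k=\lambda_{km}$, and let $C$ depend only on $m$. Since $S$ is $2$-Lipschitz, $\|Sx_{n+1}\|\leq(1+2\lambda_n)\|Sx_n\|$. Hence $\|x_n-y_k\|\leq C\ell_k\|Sy_k\|$ for $km\leq n\leq km+m$, and
\[
y_{k+1}=y_k-\ell_kSy_k+e_k,\quad\text{where}\quad
\|e_k\|\leq C(\ell_k^2+\ell_k-\ell_{k+1})\|Sy_k\|.
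\]
Let $z\in\Fix T$. Then $\|Sy_k\|\leq2\|y_k-z\|$ and $\|y_k-\ell_kSy_k-z\|^2\leq\|y_k-z\|^2-\ell_k(1-\ell_k)\|Sy_k\|^2$. When $\ell_k\leq1/2$, Young's inequality gives
\[
\|y_{k+1}-z\|^2\leq\big(1+C(\ell_k^3+\ell_k-\ell_{k+1})\big)\|y_k-z\|^2-\frac{\ell_k}4\|Sy_k\|^2.
\]
Thus $\|y_k-z\|$ converges and $\sum\ell_k\|Sy_k\|^2<+\infty$. Since $\|Sy_{k+1}\|^2\leq(1+C\ell_k)\|Sy_k\|^2$, the sequence $\|Sy_k\|$ converges, and its limit is $0$ because $\sum\ell_k=+\infty$. The demiclosedness principle and Opial's lemma \cite[Corollary~4.18 and Lemma~2.39]{Livre1} show that $(y_k)_{k\in\NN}$ converges weakly to a fixed point. So does $(x_n)_{n\in\NN}$.
\end{proof}

\begin{remark}
Let us comment on the scope of these results.
\begin{enumerate}
\item
Take $q=1$ and $\lambda_n=\lambda(n+1)^{-\alpha}$, with $\lambda\in\left]0,1\right]$. A deterministic order that converges for all nonexpansive operators with a fixed point exists if $1/3<\alpha\leq1$, and none exists if $0\leq\alpha<1/3$. The value $\alpha=1/3$ is not decided here.
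\item
Theorem~\ref{t:det} makes no assumption on the structure of the sequence. It applies in particular to each realization of independent sampling, so the null set in Theorem~\ref{t:cp} necessarily depends on $T$.
\item
The sequence must be fixed in advance. Rules that select the blocks by inspecting the iterates, such as greedy rules, are not covered.
\end{enumerate}
\end{remark}

\section{Fixed point algorithms with stationary sweeping}
\label{sec:4}

We now turn to random rules with memory. Here the counterexamples are linear and finite-dimensional. Any dependence between the indices makes the effective step size of a slow variable depend holomorphically on the fast variables' decay rates. This step size can then be made nonreal, which turns a slow rotation into an outward spiral.

\begin{theorem}
\label{t:stat}
Let $\lambda\in\left]0,1\right[$ and let $(i_n)_{n\in\NN}$ be a stationary ergodic process in $\{1,\ldots,m\}$ such that $\PP[i_0=i]>0$ for every $i$. In \eqref{e:km}, let $\lambda_n\equiv\lambda$ and let $\varepsilon_{i,n}=1$ if and only if $i=i_n$. Then the following are equivalent:
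\begin{enumerate}
\item
The random variables $(i_n)_{n\in\NN}$ are independent.
\item
For all spaces $\HH_1,\ldots,\HH_m$, every nonexpansive $T$ with $\Fix T\neq\varnothing$, and every $x_0\in\HH$, $(x_n)_{n\in\NN}$ converges weakly almost surely to a $(\Fix T)$-valued random variable.
\item
There exist no finite-dimensional spaces $\HH_1,\ldots,\HH_m$, linear nonexpansive $T$, and $x_0\in\HH$ such that $\varliminf n^{-1}\ln\|x_n\|>0$ almost surely.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is Theorem~\ref{t:cp}, and (ii)$\Rightarrow$(iii) is clear. We assume that (i) fails and construct the data excluded by (iii). Extend the process to a stationary ergodic process indexed by $\mathbb Z$.

Write the indicator function of each index as a constant plus a centered function. Since (i) fails, there exist $r\geq1$ and functions $\phi_0,\ldots,\phi_r\colon\{1,\ldots,m\}\to[-1,1]$ with $\EE\phi_j(i_0)=0$ such that
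\[
c(k)=\EE\big[\phi_0(i_0)\phi_1(i_{-k_1})\cdots\phi_r(i_{-k_1-\cdots-k_r})\big]
\]
does not vanish for some $k\in\{1,2,\ldots\}^r$. Set $\eta=\nu\lambda$ and $\mathsf U=\{a\in\CC^r\mid\max_j|a_j-1/2|<1/8\}$. The holomorphic function
\[
\Phi\colon\mathsf U\to\CC\colon a\mapsto\sum_kc(k)\prod_{j=1}^r\eta a_j(1-\eta a_j)^{k_j-1}
\]
is not constant. Indeed, suppose that $\Phi\equiv\gamma$. Dividing by $\prod_j\eta a_j$ and comparing power series in the variables $1-\eta a_j$ gives $c\equiv\gamma$. By the ergodic theorem, the Ces\`aro means of $c(k)$ with respect to $k_r$ tend to $0$. Hence $c\equiv0$, a contradiction.

Let $t\in[-1/10,1/10]$ and let $\omega\in\CC$ have modulus $1$. For each block $i$, let $\Delta_i$ be the matrix indexed by $\{0,\ldots,r\}$ with entries $(\Delta_i)_{j,j+1}=\phi_j(i)$ for $j<r$, $(\Delta_i)_{r,0}=\omega\phi_r(i)$, and zeros elsewhere. Set $D_i=t(\Delta_i+\Delta_i^*)$. Then $\|D_i\|\leq1/5$, so the family $Q_i=\nu(\Id+D_i)$ is admissible on $\CC\times\CC^r$. Write
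\[
D_{i_n}=\begin{pmatrix}0&b_n^*\\b_n&E_n\end{pmatrix}.
\]
For $a\in\mathsf U$ and small $\mu\in\RR$, set $A=\diag(a_1,\ldots,a_r)$, $\zeta=\mu^2+\imath\mu$, and $B=\diag(\zeta,A)$. The operator $B$ is admissible. With $y_0=(1,0)$, iteration \eqref{e:red} is that of Lemma~\ref{l:slow} with $\eta_n\equiv\eta$ and $G_n=\Id-\eta(\Id+E_n)A$. We may take $c=1/4$ there, since $\|\Id-\eta A\|\leq1-3\eta/8$ and $\|E_nA\|\leq1/8$.

The recursion $Y_{n+1}=G_nY_n+\eta b_n$ has a unique bounded solution $(\widehat Y_n)_{n\in\mathbb Z}$. It is a stationary function of the process, and $Y_n-\widehat Y_n\to0$. Set $M(a,t,\omega)=\EE[b_0^*A\widehat Y_0]$, which does not depend on $\mu$. By \eqref{e:slow} and Birkhoff's theorem,
\begin{equation}
\label{e:lyap}
\varliminf\frac{\ln|z_n|}{n}\geq-\eta\mu\im M(a,t,\omega)-C\mu^2\quad\text{almost surely},
\end{equation}
where $C$ does not depend on $\mu$. It therefore suffices to find parameters for which $M$ is not real.

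With $R_k=\eta A(\Id-\eta A)^{k-1}$, we have $A\widehat Y_n=\sum_{k\geq1}R_k(b_{n-k}-E_{n-k}A\widehat Y_{n-k})$. Since $\sum_k\|R_k\|\leq5/3$ and $\|E_n\|\leq1/5$, iterating this identity gives the uniformly convergent series
\[
M=\sum_{l\geq1}(-1)^{l-1}\sum_{k_1,\ldots,k_l\geq1}
\EE\big[b_0^*R_{k_1}E_{-k_1}R_{k_2}\cdots E_{-k_1-\cdots-k_{l-1}}R_{k_l}b_{-k_1-\cdots-k_l}\big].
\]
Thus $M$ is holomorphic in $a$, and the $l$th term is $t^{l+1}$ times a Laurent polynomial in $\omega$. Expanded in matrix entries, this term is a sum over closed walks of length $l+1$ based at $0$ on the cycle $\{0,\ldots,r\}$. Entries of $\Delta_i$ are forward steps, entries of $\Delta_i^*$ are backward steps, and the exponent of $\omega$ is the winding number. The only such walk of length $r+1$ with winding number $1$ is $0\to1\to\cdots\to r\to0$. The coefficient of $t^{r+1}\omega$ in $M$ is therefore $(-1)^{r-1}\Phi(a)$.

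Since $\Phi$ is not constant, $M(\cdot,t,\omega)$ is not constant for some $(t,\omega)$. By the open mapping theorem, $\im M(a,t,\omega)\neq0$ for some $a\in\mathsf U$. Taking $\mu$ small and of the opposite sign makes the right-hand side of \eqref{e:lyap} positive. Lemma~\ref{l:lift} now provides $T$ and $x_0$.
\end{proof}

\begin{remark}
Theorem~\ref{t:stat} covers the usual alternatives to independent sampling.
\begin{enumerate}
\item
A periodic order that visits every block, and random reshuffling (a fresh uniform permutation in each cycle), become stationary and ergodic after a shift by a uniform random phase. Neither is independent. Phase $0$ has positive probability, so the almost sure divergence holds for the unshifted rules too.
\item
A stationary irreducible Markov chain is covered unless all the rows of its transition matrix coincide.
\item
For cyclic sweeping, random reshuffling, and these Markov chains, $i_0$ and $i_1$ are dependent. One can then take $r=1$, so blocks of real dimension $4$ suffice, however small $\lambda$ may be.
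\end{enumerate}
\end{remark}

\section{Applications to operator splitting}
\label{sec:5}

\subsection{Forward-backward and Douglas-Rachford splitting}

The error-free versions of the two splitting algorithms of \cite{Comb15} contain \eqref{e:km}. In the forward-backward algorithm \cite[Proposition~5.9]{Comb15}, take zero set-valued operators, the cocoercive operator $\Id-T$, and a constant step $\gamma\in\left]0,1\right[$. This gives \eqref{e:km} with relaxations $\gamma\lambda_n$. For maximally monotone operators $A_i$ on $\HH_i$ and $B$ on $\HH$, with resolvents $J_{A_i}$ and $J_B$, the Douglas-Rachford algorithm \cite[Proposition~5.1]{Comb15} reads
\begin{equation}
\label{e:dr}
x_{i,n+1}=x_{i,n}+\varepsilon_{i,n}\mu_n\Big(J_{A_i}\big(2(J_Bx_n)_i-x_{i,n}\big)-(J_Bx_n)_i\Big).
\end{equation}
For every nonexpansive $T$, $(\Id+T)/2$ is a resolvent $J_B$ \cite[Corollary~23.8]{Livre1}. With $A_i=0$, \eqref{e:dr} is then \eqref{e:km} with $\lambda_n=\mu_n/2$. Theorems~\ref{t:det} and~\ref{t:stat} therefore apply to both algorithms. For Douglas-Rachford splitting, divergence already occurs in quadratic programming.

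\begin{corollary}
Let $\mu_n\equiv\mu\in\left]0,2\right[$ and let $(i_n)_{n\in\NN}$ be as in Theorem~\ref{t:stat}, but not independent. There exist finite-dimensional blocks, indicator functions $f_i$ of vector subspaces, and a convex quadratic form $g$ with domain a vector subspace, such that $0$ minimizes $x\mapsto\sum_if_i(x_i)+g(x)$ and the following holds. For $A_i=\partial f_i$, $B=\partial g$, and some starting point, the primal iterates $\prox_gx_n$ of \eqref{e:dr} diverge exponentially almost surely.
\end{corollary}
\begin{proof}
Take the linear operator $T$ and the divergent orbit $(u_n)_{n\in\NN}$ provided by Theorem~\ref{t:stat} for $\lambda=\mu/2$. Use the blocks $\HH_i\times\HH_i$ and let $f_i$ be the indicator function of the diagonal, so that $2\prox_{f_i}-\Id$ exchanges the two components. The operator $R\colon(u,u')\mapsto(T^*u',Tu)$ is symmetric with $\|R\|\leq1$. Diagonalizing it shows that $(\Id+R)/2=\prox_g$ for a function $g$ of the stated type. Then \eqref{e:dr} is \eqref{e:km} for the operator $(u,u')\mapsto(Tu,T^*u')$. Starting from $(u_0,0)$, we get $x_n=(u_n,0)$ and $\prox_gx_n=(u_n,Tu_n)/2$.
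\end{proof}

\subsection{Primal-dual splitting}

The conjecture of \cite{Chow17} concerns primal-dual operators. These are nonexpansive for a norm in which the blocks are not orthogonal, so we give a direct example. As in \cite{Chen16}, it is a homogeneous linear feasibility problem in three variables.

Let $\Pi$ be the projector onto $\mathsf V=\{x\in\RR^3\mid x_1+x_2+x_3=0\}$ and let $\gamma\in\left]0,1\right[$. With unit step parameters, the Chambolle--Pock operator \cite{Cham11} for minimizing $x\mapsto\iota_{\mathsf V}(x)+\iota_{\{0\}}(\gamma x)$ is
\[
T^\gamma\colon(x,s)\mapsto\big(\Pi(x-\gamma s),\;s+\gamma(2\Pi(x-\gamma s)-x)\big).
\]

\begin{proposition}
\label{p:pd}
Let $\lambda_n\equiv\lambda\in\left]0,1\right]$. For every sufficiently small $\gamma>0$, iteration \eqref{e:km} for $T^\gamma$, with the six coordinates updated cyclically in their natural order, has an exponentially divergent orbit.
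\end{proposition}
\begin{proof}
Let $L_\gamma$ be the strictly lower triangular part of $S_\gamma=\Id-T^\gamma$. One cycle applies the matrix $\Id-\lambda(\Id+\lambda L_\gamma)^{-1}S_\gamma$. It has the eigenvalue $1-\lambda\gamma\vartheta$ if and only if
\begin{equation}
\label{e:det}
\det\big(S_\gamma-\gamma\vartheta(\Id+\lambda L_\gamma)\big)=0.
\end{equation}
We have $S_\gamma(x,s)=(x-\Pi x,0)+\gamma(\Pi s,x-2\Pi x)+O(\gamma^2)$, and $S_0$ is the projector onto $(\mathsf V\times\RR^3)^\bot$. Use an orthonormal basis adapted to $\mathsf V\times\RR^3$ and divide the five corresponding rows in \eqref{e:det} by $\gamma$. As $\gamma\to0$, the resulting polynomial in $\vartheta$ converges to the determinant of the following map on $\mathsf V\times\RR^3$:
\[
(x,s)\mapsto(\Pi s-\vartheta Gx,\;-x-\vartheta s),\quad\text{where}\quad G=\Pi(\Id+\lambda L)|_{\mathsf V}.
\]
Here $L$ is the $3\times3$ matrix with entries $1/3$ below the diagonal and $0$ elsewhere.

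The symmetric part of $G$ is $(1-\lambda/6)\Id$. Its skew part is nonzero, since $u=(1,-1,0)$ and $v=(0,1,-1)$ satisfy $\scal{v}{Lu}=1/3$ and $\scal{u}{Lv}=0$. As $\dim\mathsf V=2$, $G$ is invertible and has a nonreal eigenvalue $\beta$. The limiting polynomial is thus nonzero, and it vanishes at both solutions to $\vartheta^2=-1/\beta$. One of them has a negative real part. By Hurwitz's theorem, it is a limit of solutions to \eqref{e:det}. Hence one cycle has an eigenvalue of modulus greater than $1$ when $\gamma$ is small.
\end{proof}

\begin{remark}
The Hilbert sum of the above problems over $\gamma=2^{-k}$, $k\geq1$, is a convex problem with a primal-dual solution and six blocks, whose linear operator has norm $1/2$. By Proposition~\ref{p:pd}, the cyclic Chambolle--Pock iteration with unit step parameters has an unbounded orbit on this single problem for every constant relaxation $\lambda\in\left]0,1\right]$. The fixed step size conjecture of \cite{Chow17} thus fails for this operator, even if the relaxation may depend on the problem.
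\end{remark}

\end{document}
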